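# Sharp Convergence Factors for Windowed Anderson Acceleration via Polar Sets and Singular Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson acceleration (AA) is usually run with a sliding window of $m+1$ iterates. We quantify what such a window achieves in terms of the Jacobian at the fixed point, which may be nonsymmetric and noncontractive. For a long window, the worst-case convergence factor is given by the conformal map of the *polar set* of the numerical range. A perturbation of rank $r$ is absorbed by a window of length $O(r)$. If the singular values of the Jacobian decay, the worst-case factor is asymptotic to the geometric mean of the largest $m+1$ of them. All these bounds are independent of the dimension. We also give a safeguarded method that attains them on nonlinear problems from every starting point, with no assumption on the mixing coefficients.

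**Keywords:** Anderson acceleration · Convergence factor · Numerical range · Singular values · Global convergence

## 1 Introduction

Consider a fixed-point equation $g(x)=x$ with $g:\mathbb R^n\to\mathbb R^n$ and residual function $f(x)=g(x)-x$. The iteration $x^{k+1}=g(x^k)$ is often slow, and it may diverge when $g$ is not a contraction. Anderson acceleration [1, 18] of depth $m\ge1$, denoted AA($m$), uses a window of indices $I_k=\{\max(0,k-m),\dots,k\}$. With $f^i=f(x^i)$, it computes

$$
\alpha^k\in\operatorname*{argmin}\Big\{\Big\|\sum_{i\in I_k}\alpha_if^i\Big\|:\ \sum_{i\in I_k}\alpha_i=1\Big\} \tag{1}
$$

and sets $x^{k+1}=\sum_{i\in I_k}\alpha_i^k\,g(x^i)$.

The method was designed for integral equations, whose Jacobians have decaying singular values. In practice a longer window tends to give faster convergence, a few outlying eigenvalues do little harm, and divergent iterations often become convergent. On affine problems, AA with unlimited memory is essentially GMRES [18]. For GMRES these effects are explained by bounds based on the numerical range [2], singular values [13] and compact perturbations [4]. Those bounds rest on optimality over a Krylov space, which is lost once the window starts to slide.

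The theory of the windowed method is less complete. Toth and Kelley [17] proved that, for bounded coefficients, its local r-linear factor is at most the contraction constant. The one-step estimates in [9, 15] contain an additional gain, whose size is known only after the step is taken. De Sterck and He [7] raised the problem of quantifying the asymptotic improvement. For symmetric Jacobians, Garner, Lerman and Zhang [10] obtained an improved factor that does not depend on $m$. The closest work to ours is by Lerman and Zhang [12]. They characterize the affine contractions on which AA($m$) always beats the norm of the Jacobian, give dimension-independent rates in that case, and bound the factor by the numerical radius. Quartz, Liu and De Sterck [16] prove an improved local rate for $m=1$, and show that for $m\ge2$ the method can diverge on contractions.

Safeguards are therefore needed. Ouyang, Tao, Milzarek and Deng [14] combine adaptive regularization with a nonmonotone acceptance rule, so that global convergence does not obstruct the local behavior of AA. Bian and Li [3] achieve this without knowing the contraction constant. In both papers the local analysis assumes bounded coefficients, and the guaranteed r-linear factor is the contraction constant itself.

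In this paper we prove sliding-window counterparts of the three GMRES bounds. Let $M=g'(x^*)$ be the Jacobian at the fixed point, and suppose that its numerical range lies in the half-plane $\operatorname{Re}z<1$.

First, let $K$ be a compact convex set in that half-plane. Let $\psi_K$ be the normalized conformal map from the unit disc onto the polar set of $K$, and put $\rho_K=\psi_K^{-1}(1)<1$. If $M$ differs by rank $r$ from a matrix with numerical range in $K$, then the convergence factor is at most

$$
C^{(r+1)/(m+1)}\rho\qquad\text{for every }\rho\in(\rho_K,1),
$$

with $C$ independent of $m$, $r$ and $n$ (Theorems 3 and 4). When $0$ is interior to $K$, the number $\rho_K$ cannot be lowered (Theorem 6).

Second, the factor is at most

$$
\Big(\frac{\sigma_1\cdots\sigma_{m+1}}{h_1\cdots h_m}\Big)^{1/(m+1)},
$$

where $\sigma_i$ are the largest singular values of $M$ and $h_i$ are the smallest eigenvalues of the symmetric part of $I-M$ (Theorem 5). For decaying singular values this bound is asymptotically exact, including its constant (Theorem 6).

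Third, a safeguarded version of AA($m$) attains these factors from every starting point whenever $I-g$ is Lipschitz, strongly monotone, and differentiable at $x^*$ (Theorems 1 and 2). The same factors apply to the methods of [3, 14] under their original hypotheses. We know of no earlier bounds of these forms for the windowed method with a general Jacobian.

*Notations.* We write $\|\cdot\|$ for the Euclidean norm and the induced matrix norm, $\otimes$ for the Kronecker product, and $\mathbb D$ for the open unit disc. The numerical range of a real matrix $M$ is $\mathcal W(M)=\{v^*Mv: v\in\mathbb C^n,\ \|v\|=1\}$. For a polynomial $\psi(\zeta)=\sum_l\psi_l\zeta^l$ we set $\|\psi\|_1=\sum_l|\psi_l|$. The standard facts on numerical ranges and singular values used below can be found in [11].

## 2 Algorithm and Convergence Analysis

### 2.1 A Restarting Safeguard for AA

For a solution of (1), define

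$$
\hat x^k=\sum_{i\in I_k}\alpha_i^kx^i,\qquad \hat f^k=\sum_{i\in I_k}\alpha_i^kf^i,\qquad z^k=\hat x^k+\hat f^k,\qquad V_k=\max_{i\in I_k}\|f^i\|.
$$

Thus $z^k$ is the AA step. The vector $\hat f^k$ is the point of least norm in the affine hull of the stored residuals, so

$$
\langle \hat f^k,f^i\rangle=\|\hat f^k\|^2\quad\text{and}\quad \|\hat f^k\|\le\|f^i\|\qquad(i\in I_k). \tag{2}
$$

Following [14], we compare the actual residual $f(z^k)$ with the predicted residual $\hat f^k$. Our comparison uses the ratio

$$
\tau(u,v)=\frac{\langle u-v,u\rangle}{\|u\|^2+\|v\|^2},\qquad u\ne0 .
$$

A positive lower bound on $\tau(\hat f^k,f(z^k))$ keeps the new residual away from the hyperplane in (2), which contains the old ones. This will bound the coefficients. A second test keeps the residuals under a slowly decaying envelope, in the spirit of [19].

If either test fails, we clear the window and take a damped step $D(w)=w+tf(w)$. Here $t$ is the largest number in $\{1,\frac12,\frac14,\dots\}$ with

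$$
\|f(w+tf(w))\|\le(1-t^2/2)\|f(w)\|.
$$

**Algorithm 1** (Safeguarded AA($m$)). Choose $x^0\in\mathbb R^n$ and $\eta_0\in(0,1)$, and set $s=0$, $\nu=1$. For $k=0,1,\dots$:

1. Stop if $f^k=0$. Otherwise solve (1) with $I_k=\{\max(s,k-m),\dots,k\}$ and evaluate $f(z^k)$.
2. Accept the step if $\hat f^k\neq0$ and
$$
\tau(\hat f^k,f(z^k))\ge\eta_k,\qquad (k+1-s)\,\|f(z^k)\|\le\nu\|f^s\| . \tag{3}
$$
In this case set $x^{k+1}=z^k$ and $\eta_{k+1}=\eta_k$.
3. Otherwise restart. Set
$$
\eta_{k+1}=\min\big\{\eta_k,\ \tfrac12\tau\big(\hat f^k,\,g(z^k)-g(\hat x^k)\big)\big\},
$$
or $\eta_{k+1}=\eta_k$ if $\hat f^k=0$. Let $w$ have the smallest residual among $x^s,\dots,x^k,z^k$. Set $x^{k+1}=D(w)$ and $s=k+1$, and increase $\nu$ by one.

The iterations that share a value of $\nu$ form a *cycle*. Within a cycle the method is unmodified AA($m$), with one evaluation of $g$ per accepted step. It uses no constants of the problem.

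### 2.2 Global Convergence Analysis

**Assumption 1.** There are $L\ge1$ and $\kappa\in[0,1)$ such that, for all $x,y\in\mathbb R^n$,

- (A.1) $\|g(x)-g(y)\|\le L\|x-y\|$;
- (A.2) $\langle g(x)-g(y),x-y\rangle\le\kappa\|x-y\|^2$.

Every contraction satisfies this assumption, but $L$ may be arbitrarily large. The map $I+tf$ is a contraction for small $t>0$. Hence $g$ has a unique fixed point $x^*$, and

$$
(1-\kappa)\|x-x^*\|\le\|f(x)\|\le(1+L)\|x-x^*\|. \tag{4}
$$

**Theorem 1.** *Under Assumption 1, Algorithm 1 either stops at $x^*$ or converges to $x^*$. Moreover, with $\eta_*=\min\{\eta_0,(1-\kappa)/(2+2L^2)\}$ and $\Lambda=2/\eta_*$,*

$$
\eta_k\ge\eta_*\qquad\text{and}\qquad \sum_{i\in I_k}|\alpha_i^k|\le2(1+\Lambda^{m+1})^m\qquad\text{for all }k.
$$

*Proof.* **Step 1: Convergence.** Assumption 1 gives

$$
\|f(w+tf(w))\|^2\le\big(1-2t(1-\kappa)+t^2(1+L)^2\big)\|f(w)\|^2 .
$$

Let $t_*=(1-\kappa)/(1+(1+L)^2)$. For $t\le2t_*$ the factor on the right is at most $1-t^2\le(1-t^2/2)^2$. So $D$ needs a bounded number of evaluations, and it reduces the residual at least by the factor $\theta=1-t_*^2/2$.

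If there are finitely many restarts, the second test in (3) gives $f^k\to0$. Otherwise, cycle $\nu$ starts with a residual of norm at most $\theta^{\nu-1}\|f^0\|$. All its iterates then have residual norm at most $\nu\theta^{\nu-1}\|f^0\|$, and again $f^k\to0$. By (4), $x^k\to x^*$.

**Step 2: Accepted steps.** Since $z^k-\hat x^k=\hat f^k$, Assumption 1 yields

$$
\tau\big(\hat f^k,g(z^k)-g(\hat x^k)\big)\ge\frac{1-\kappa}{1+L^2}.
$$

Hence $\eta_k\ge\eta_*$. If step $j$ is accepted and $t=\|f^{j+1}\|/\|\hat f^j\|$, then (3) gives $\eta_*(1+t^2)\le1+t$, so $t\le\Lambda$. Thus

$$
\langle\hat f^j,\hat f^j-f^{j+1}\rangle\ge\eta_*\|\hat f^j\|^2,\qquad \|\hat f^{j+1}\|\le\|f^{j+1}\|\le\Lambda\|\hat f^j\|. \tag{5}
$$

**Step 3: The coefficients.** Let $j\in I_k$ with $j<k$. The steps $j,\dots,k-1$ were accepted, and every $i\in I_k$ with $i\le j$ belongs to $I_j$. By (2),

$$
\sum_{i=j+1}^k\alpha_i^k\,\langle\hat f^j,\hat f^j-f^i\rangle=\langle\hat f^j,\hat f^j-\hat f^k\rangle .
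$$

By (5), each inner product here has modulus at most $2\Lambda^m\|\hat f^j\|^2$, and the one with $i=j+1$ is at least $\eta_*\|\hat f^j\|^2$. Therefore

$$
|\alpha^k_{j+1}|\le\Lambda^{m+1}\Big(1+\sum_{i>j+1}|\alpha_i^k|\Big).
$$

Backward induction gives $1+\sum_{i>\min I_k}|\alpha_i^k|\le(1+\Lambda^{m+1})^m$. This number also bounds the remaining coefficient, because the coefficients sum to one. ∎

### 2.3 Local Convergence Analysis

**Assumption 2.** The map $g$ is differentiable at $x^*$. We write $M=g'(x^*)$.

For affine $g$, AA($m$) satisfies $f^{k+1}=M\hat f^k$. Inserting this into (2) suggests the following definition.

**Definition 1.** Vectors $y_0,\dots,y_k\in\mathbb R^n$ form a *chain* of depth $m$ for $M$ if

$$
\langle y_j,My_i\rangle=\|y_j\|^2\qquad\text{whenever }1\le j-i\le m+1 . \tag{6}
$$

Let $\Theta_k$ be the least constant with $\|y_k\|\le\Theta_k\|y_0\|$ for all such chains, and set

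$$
R_m(M)=\lim_{k\to\infty}\Theta_k^{1/k}=\inf_{k\ge1}\Theta_k^{1/k}.
$$

For $1\le j-i\le m+1$, relation (6) implies $\|y_j\|\le\|M\|\|y_i\|$, so $\Theta_k$ is finite. Consecutive members of a chain form a chain. Hence $\Theta_{k+l}\le\Theta_k\Theta_l$, which justifies the limit. On an affine problem, the vectors $\hat f^k$ of AA($m$) form a chain, whatever the initial window.

The next lemma shows that the factor $R_m(M)$ survives small errors.

**Lemma 1.** *Let $R_m(M)<\rho<1$. There are $\varepsilon>0$ and $C$ with the following property. Let $f^0,\dots,f^{k_1+1}$ be any vectors, and define $\hat f^k$ and $V_k$ from the windows $\{\max(0,k-m),\dots,k\}$. If*

$$
\|f^{k+1}-M\hat f^k\|\le\varepsilon V_k\qquad(k_0\le k\le k_1),
$$

*then $V_k\le C\rho^{k-k_0}V_{k_0}$ for $k_0\le k\le k_1+1$.*

*Proof.* Choose $N$ with $\Theta_N\le\rho^N/2$. Put $b=\|M\|+1$ and $\delta=\rho^{N+m+1}/(2b)$. For $\varepsilon\le1$ we have $V_{k+1}\le bV_k$. We claim that, for small $\varepsilon$,

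$$
\|\hat f^{k+N}\|\le\Theta_N\|\hat f^k\|+\delta V_k\qquad(k_0\le k\le k_1+1-N). \tag{7}
$$

Otherwise there are counterexamples with $\varepsilon\to0$, scaled so that $V_k=1$. Along a subsequence, the bounded vectors $\hat f^k,\dots,\hat f^{k+N}$ converge to $y_0,\dots,y_N$. By (2) the limits form a chain. They satisfy $\|y_N\|\ge\Theta_N\|y_0\|+\delta$, a contradiction.

Assume also that $\varepsilon\le\rho^{m+1}/b$, and let $c_k=(b/\rho)^N\rho^{k-k_0}V_{k_0}$. We show by induction that, for $k\ge k_0$,

$$
\|\hat f^k\|\le c_k\quad\text{and}\quad\|f^k\|\le b\,c_{k-1}.
$$

Both bounds hold for $k<k_0+N$, because $V_k\le b^{k-k_0}V_{k_0}\le c_k$. The second also holds throughout the window at $k_0$. If the bounds hold up to $k$, then $V_j\le b\rho^{-m-1}c_j$ for $k_0\le j\le k$. Hence

$$
\|f^{k+1}\|\le\|M\|c_k+\varepsilon V_k\le b\,c_k .
$$

With $j=k+1-N$, inequality (7) gives $\|\hat f^{k+1}\|\le(\rho^N/2+\delta b\rho^{-m-1})c_j=c_{k+1}$. This completes the induction, and the bound on $V_k$ follows. ∎

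**Theorem 2.** *Let Assumptions 1 and 2 hold. For every $x^0$, Algorithm 1 either stops at $x^*$ or satisfies*

$$
\limsup_{k\to\infty}\|x^k-x^*\|^{1/k}\le R_m(M).
$$

*The same bound holds if $k$ in the exponent is replaced by the number of evaluations of $g$ used to produce $x^k$.*

*Proof.* By Theorem 1 we may assume $R_m(M)<1$. Fix $\rho\in(R_m(M),1)$.

**Step 1: Linearization.** By Theorem 1 and (4), the points $\hat x^k$, $z^k$ and $x^i$, $i\in I_k$, lie within $O(V_k)$ of $x^*$, and $V_k\to0$. Assumption 2 gives $\hat f^k=(M-I)(\hat x^k-x^*)+o(V_k)$. Since $z^k=\hat x^k+\hat f^k$, it follows that

$$
f(z^k)=M\hat f^k+o(V_k),\qquad g(z^k)-g(\hat x^k)=M\hat f^k+o(V_k). \tag{8}
$$

If there are finitely many restarts, we apply Lemma 1 in the last cycle with a large $k_0$, and the proof is complete. Suppose from now on that there are infinitely many.

**Step 2: Progress within a cycle.** In every sufficiently late cycle, Lemma 1 applies to $f^s,\dots,f^k,f(z^k)$ from the first index on. It gives

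$$
V_k\le C\rho^{k-s}\|f^s\|,\qquad\|f(z^k)\|\le C\rho^{k+1-s}\|f^s\|. \tag{9}
$$

In particular, the second test in (3) is always passed once $\nu\ge C\sup_j j\rho^j$.

**Step 3: Progress at a restart.** We claim that $\|\hat f^k\|=o(V_k)$ along the rejected steps. Otherwise $\|\hat f^k\|/V_k$ is bounded below along a subsequence of them, and by Step 2 the first test in (3) eventually fails there. By (8),

$$
\tau\big(\hat f^k,g(z^k)-g(\hat x^k)\big)=\tau\big(\hat f^k,f(z^k)\big)+o(1)\le\eta_k+o(1).
$$

Then $\eta_{k+1}\le\eta_k/2+o(1)$ along the subsequence. This is impossible, since $\eta_k$ decreases to a positive limit.

At rejected steps, (8) and (9) now yield

$$
\|f^{k+1}\|\le\|f(z^k)\|=o(V_k)=o(1)\,\rho^{k+1-s}\|f^s\| .
$$

Multiplying these estimates over the cycles and using (9), we obtain $\|f^k\|=O(\rho^k)$. A restart costs a bounded number of extra evaluations, which the factor $o(1)$ absorbs. Both assertions follow from (4). ∎

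The same factor governs existing methods when their coefficients are bounded.

**Corollary 1.** *Let Assumptions 1 and 2 hold.*

*(a) Let $R_m(M)<\rho<1$ and $A\ge1$. Every run of unmodified AA($m$) that starts sufficiently close to $x^*$ and has $\sum_i|\alpha_i^k|\le A$ satisfies $\|f^k\|\le C\rho^k\|f^0\|$.*

*(b) Under the hypotheses of the r-linear convergence theorems in [3] and [14], the methods of those papers have r-linear factor at most $R_m(M)$.*

*Proof.* With bounded coefficients, the error in (8) is at most $\varepsilon V_k$ whenever $V_k$ is small. Part (a) follows from Lemma 1 by induction on $k_1$.

For (b), it is shown in [3, 14] that the iterates converge, the coefficients are bounded, and all late steps are accepted. For [3], Lemma 1 then applies directly. In [14], the least-squares problem has an added term $\lambda_k\|\alpha\|^2$ with $\lambda_k=o(V_k^2)$, and the unregularized minimizer is assumed bounded. The regularized mixed residual $\tilde f^k$ therefore satisfies

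$$
\|\tilde f^k-\hat f^k\|^2=\|\tilde f^k\|^2-\|\hat f^k\|^2=O(\lambda_k).
$$

So $f^{k+1}=M\tilde f^k+o(V_k)=M\hat f^k+o(V_k)$, and Lemma 1 applies again. ∎

## 3 The Convergence Factor

It remains to estimate $R_m(M)$. In Theorems 3–5, $M$ is a real $n\times n$ matrix with

$$
\|M\|\le L,\qquad \operatorname{Re}z\le\kappa\quad\text{for all }z\in\mathcal W(M), \tag{10}
$$

where $L\ge1$ and $0\le\kappa<1$. Assumptions 1 and 2 imply (10).

### 3.1 The Numerical Range

Call a set $K\subset\{\operatorname{Re}z<1\}$ *admissible* if it is compact, convex, symmetric about the real axis, and contains $0$ and at least one other point. Its polar set

$$
K^\circ=\{w\in\mathbb C:\ \operatorname{Re}(zw)<1\ \text{ for all }z\in K\}
$$

is a convex domain, different from $\mathbb C$, that contains $0$ and $1$. Let $\psi_K:\mathbb D\to K^\circ$ be the conformal map with $\psi_K(0)=0$ and $\psi_K'(0)>0$. By symmetry it is real and increasing on $(-1,1)$. We define

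$$
\rho_K=\psi_K^{-1}(1)\in(0,1).
$$

For $\rho\in(0,1)$, a *test polynomial* for $(K,\rho)$ is a real polynomial $\psi$ with

$$
\psi(0)=0,\qquad\psi(\rho)>1,\qquad \operatorname{Re}\big(z\psi(\zeta)\big)\le1\quad(z\in K,\ |\zeta|=1).
$$

Test polynomials exist for every $\rho\in(\rho_K,1)$. Indeed, choose $t<1$ with $\psi_K(t\rho)>1$. The set $\psi_K(t\overline{\mathbb D})$ is compact in $K^\circ$, so any Taylor polynomial of $\psi_K(t\zeta)$ of high enough degree qualifies.

**Lemma 2.** *Let $\psi$ be a test polynomial for $(K,\rho)$. Let $M_0$ and $Z$ be real square matrices with $\mathcal W(M_0)\subset K$ and $\|Z\|\le1$. Then, for all real vectors $X$,*

$$
\langle X,(\psi(Z)\otimes M_0)X\rangle\le\|X\|^2 .
$$

*Proof.* By Egerváry's dilation theorem [8], there is a unitary matrix $U$ on a larger space such that $Z^l$ is the compression of $U^l$ for $0\le l\le\deg\psi$. Hence $\psi(Z)\otimes M_0$ is a compression of $\psi(U)\otimes M_0$. The latter is unitarily similar to a direct sum of matrices $\psi(\zeta)M_0$ with $|\zeta|=1$. Each of these has numerical range in $\{\operatorname{Re}z\le1\}$. ∎

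**Theorem 3.** *Let $K$ be admissible and $\mathcal W(M)\subset K$. Let $\psi$ be a test polynomial for $(K,\rho)$ of degree $d\le m+1$. Then every chain of depth $m$ satisfies*

$$
\|y_k\|\le C\rho^k\|y_0\|,
$$

*where $C$ depends only on $\psi$, $\rho$ and $L$. In particular, for each $\rho\in(\rho_K,1)$ we have $R_m(M)\le\rho$ for all $m\ge m_0(K,\rho)$.*

*Proof.* Stack the vectors $X_j=\rho^{-j}y_j$, $0\le j\le k$, into one vector $X$. Let $S$ be the shift matrix with ones on its subdiagonal. By (6),

$$
\langle X,(S^l\otimes M)X\rangle=\sum_{j\ge l}\rho^{l-2j}\langle y_j,My_{j-l}\rangle=\rho^l\sum_{j\ge l}\|X_j\|^2\qquad(1\le l\le d). \tag{11}
$$

Lemma 2 gives

$$
\|X\|^2\ge\langle X,(\psi(S)\otimes M)X\rangle\ge\psi(\rho)\|X\|^2-\|\psi\|_1\sum_{j<d}\|X_j\|^2 .
$$

Since $\|y_j\|\le L\|y_0\|$ for $j<d$, we conclude that

$$
\rho^{-2k}\|y_k\|^2\le\|X\|^2\le\frac{\|\psi\|_1\,d\,L^2\rho^{-2d}}{\psi(\rho)-1}\,\|y_0\|^2. \qquad ∎
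$$

**Remark 1.** The set $K_0=\{|z|\le L,\ \operatorname{Re}z\le\kappa\}$ is admissible. Thus AA($m$) converges on *every* affine problem satisfying (10) once $m$ exceeds a threshold depending only on $L$ and $\kappa$. This includes problems on which the underlying iteration diverges.

**Example 1.** The conformal map is elementary in the following cases, where $0<a<1$.

| $K$ | $K^\circ$ | $\rho_K$ |
|---|---|---|
| disc $\lvert z\rvert\le a$ | disc $\lvert w\rvert<1/a$ | $a$ |
| disc $\lvert z-a/2\rvert\le a/2$ | parabolic region $\lvert\operatorname{Re}\sqrt{aw}\rvert<1$ | $\tan^2(\pi\sqrt a/4)$ |
| segment $[-iL,iL]$ | strip $\lvert\operatorname{Im}w\rvert<1/L$ | $\tanh(\pi L/4)$ |

In the first row, $\psi(\zeta)=\zeta/a$ is a test polynomial for every $\rho\in(a,1)$. This recovers the numerical radius bound of [12]. The second row covers firmly nonexpansive matrices scaled by $a$. The third covers skew-symmetric matrices of any norm.

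**Remark 2.** The GMRES factor for $K$ [2] is obtained in the same way from the domain $\{w:zw\ne1\text{ for all }z\in K\}$, which contains $K^\circ$. The cost of sliding the window is that polarity replaces inversion.

### 3.2 Outliers

A few large singular values can make $\mathcal W(M)$ large. The next result shows that a long window disregards them.

**Theorem 4.** *Let $K$ be admissible and $\rho\in(\rho_K,1)$. There is a constant $C=C(K,\rho,L,\kappa)$ with the following property. If $M$ satisfies (10) and $M=M_0+E$ with real matrices such that $\mathcal W(M_0)\subset K$ and $\operatorname{rank}E\le r$, then*

$$
R_m(M)\le C^{(r+1)/(m+1)}\,\rho\qquad\text{for all }m\ge1 .
$$

*Proof.* We divide one window into blocks and show that only $O(r)$ of them can be slow. Constants denoted by $C$ depend only on $K,\rho,L,\kappa$. Note that $\|E\|\le L+2\max_{z\in K}|z|$.

**Step 1: Slow blocks.** Apply Theorem 3 to the set $K_0$ of Remark 1. It provides $\rho_0<1$ and $m_0$ such that every chain of depth $m\ge m_0$ satisfies

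$$
\|y_j\|\le C\rho_0^{\,j-i}\|y_i\|\qquad(i\le j). \tag{12}
$$

For $m<m_0$ the theorem follows from $R_m(M)\le L$, so let $m\ge m_0$.

Fix $\rho_1\in(\rho_K,\rho)$ and a test polynomial $\psi$ for $(K,\rho_1)$. Let $d$ be its degree and write $\psi(\rho_1)=1+3\delta$. Consider a chain $y_0,\dots,y_{m+1}$ with $y_{m+1}\ne0$. Relation (6) holds for all its pairs $i<j$, and all its members are nonzero.

Let $\ell\ge d$ be an integer, to be fixed in Step 3. Until then no constant depends on $\ell$. Block $b\ge0$ consists of the indices $b\ell,\dots,(b+1)\ell$, provided $(b+1)\ell\le m+1$. Call it *slow* if

$$
\|y_{(b+1)\ell}\|>\rho^\ell\|y_{b\ell}\|.
$$

Let $b_1<\dots<b_q$ be the slow blocks of one parity. Let $X_a=(X_{a,j})_{j=0}^\ell$ be the stacked vector $(\rho_1^{-j}y_{b_a\ell+j})_{j=0}^\ell$, normalized to unit length. Since the block is slow,

$$
\sum_{j<d}\|X_{a,j}\|^2\le C(\rho_1/\rho)^{2\ell}. \tag{13}
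$$

Put $X=(X_1,\dots,X_q)$, so that $\|X\|^2=q$.

**Step 2: A triangular contraction that suppresses $E$.** Let $G$ be the $q\times q$ Gram matrix of the vectors $(I\otimes E)X_a$. Its rank is at most $r'=r(\ell+1)$, and $\operatorname{tr}G\le Cq$. Let $\Gamma$ be the inverse of the lower triangular Cholesky factor of $I+G$. Then

$$
\Gamma\Gamma^T+\Gamma G\Gamma^T=I .
$$

Consequently $\|\Gamma\|\le1$ and $\operatorname{tr}(\Gamma G\Gamma^T)\le r'$. The diagonal entries $\gamma_a$ of $\Gamma$ lie in $(0,1]$. Applying $\log(1+t)\le\sqrt t$ to the eigenvalues of $G$, we find

$$
\sum_a(1-\gamma_a)\le-\sum_a\log\gamma_a=\tfrac12\log\det(I+G)\le\tfrac12\sqrt{r'\operatorname{tr}G}\le C\sqrt{qr'} . \tag{14}
$$

Let $S$ be the shift matrix of order $\ell+1$, and set $T=\psi(\Gamma\otimes S)$. Since $\psi(0)=0$,

$$
\|(T\otimes E)X\|\le\|\psi\|_1\|(\Gamma\otimes I\otimes E)X\|=\|\psi\|_1\sqrt{\operatorname{tr}(\Gamma G\Gamma^T)}\le C\sqrt{r'} .
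$$

Together with Lemma 2 for $M_0$, this gives

$$
\langle X,(T\otimes M)X\rangle\le q+C\sqrt{qr'} . \tag{15}
$$

**Step 3: A lower bound.** Because $\Gamma$ is lower triangular,

$$
\langle X,(T\otimes M)X\rangle=\sum_{a\ge a'}\sum_{l=1}^d\psi_l\,(\Gamma^l)_{aa'}\,\langle X_a,(S^l\otimes M)X_{a'}\rangle .
$$

For $a=a'$ we have $(\Gamma^l)_{aa}=\gamma_a^l$. By (11) and (13), the inner sum is then at least

$$
\psi(\gamma_a\rho_1)-C(\rho_1/\rho)^{2\ell}\ge1+3\delta-C(1-\gamma_a)-C(\rho_1/\rho)^{2\ell}.
$$

For $a>a'$, each index $j$ in block $b_a$ exceeds each index $i$ in block $b_{a'}$ by at least $(a-a')\ell$, since the blocks have the same parity. By (6) and (12),

$$
\frac{|\langle y_j,My_i\rangle|}{\|y_j\|\|y_i\|}=\frac{\|y_j\|}{\|y_i\|}\le C\rho_0^{(a-a')\ell}.
$$

By Cauchy–Schwarz, the same bound holds for $|\langle X_a,(S^l\otimes M)X_{a'}\rangle|$. As $|(\Gamma^l)_{aa'}|\le1$, the terms with $a>a'$ have total modulus at most $Cq\rho_0^\ell/(1-\rho_0^\ell)$.

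Now fix $\ell$ so large that $C(\rho_1/\rho)^{2\ell}\le\delta$, that $C\rho_0^\ell/(1-\rho_0^\ell)\le\delta$, and that (12) implies $\|y_{i+\ell}\|\le\|y_i\|$. With (14) we obtain

$$
\langle X,(T\otimes M)X\rangle\ge(1+\delta)q-C\sqrt{qr'} .
$$

**Step 4: Counting.** Comparison with (15) gives $\delta q\le C\sqrt{qr'}$, hence $q\le Cr$. Counting both parities, there are at most $Cr$ slow blocks. The norm does not increase over a slow block, and it is multiplied by at most $\rho^\ell$ over every other block. Using (12) for the fewer than $\ell$ remaining steps, we get

$$
\|y_{m+1}\|\le C^{r+1}\rho^{m+1}\|y_0\|.
$$

The claim follows from $R_m(M)\le\Theta_{m+1}^{1/(m+1)}$. ∎

**Example 2.** Suppose that at most $r$ singular values of $M$ exceed $a\in(0,1)$. Truncating the singular value decomposition gives $\|M_0\|\le a$. Hence $R_m(M)\le a+\varepsilon$ as soon as $m\ge C(r+1)$, with $C=C(a,\varepsilon,L,\kappa)$. The outliers may be close to $1$ or much larger than $1$. This agrees with the experiment in [7] where most of the gain comes once the depth reaches the number of outlying eigenvalues.

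### 3.3 Decaying Singular Values

Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $M$. Let $h_1\le h_2\le\cdots$ be the eigenvalues of $H=I-\frac12(M+M^T)$. For $i>n$ put $\sigma_i=0$ and $h_i=1$. By (10), $h_i\ge1-\kappa>0$. By the Fan–Hoffman inequality [11], also $h_i\ge1-\sigma_i$.

The following determinant argument is related to Moret's for GMRES [13], but it needs no Krylov space.

**Theorem 5.** *Every chain of depth $m$ satisfies*

$$
\|y_{m+1}\|\le\frac{\sigma_1\cdots\sigma_{m+1}}{h_1\cdots h_m}\,\|y_0\|.
\qquad\text{Hence}\qquad
R_m(M)\le\Big(\frac{\sigma_1\cdots\sigma_{m+1}}{h_1\cdots h_m}\Big)^{1/(m+1)} .
$$

*Proof.* We may assume $y_{m+1}\ne0$. Then all $y_i$ are nonzero. Consider the square matrix $P$ with entries $\langle y_j,My_i\rangle$, rows $j=1,\dots,m+1$ and columns $i=0,\dots,m$.

For $i=m,\dots,1$, replace column $i$ by column $i-1$ minus column $i$. By (6), the new column $i$ vanishes in the rows $j>i$, and its entry in row $i$ is $\langle y_i,Hy_i\rangle$. The only nonzero entry of the last row is now $\|y_{m+1}\|^2$, in column $0$. Therefore

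$$
|\det P|=\|y_{m+1}\|^2\prod_{i=1}^m\langle y_i,Hy_i\rangle>0 .
$$

Let $Y=[y_1,\dots,y_m]$ and $v=\sqrt{\det(Y^TY)}$. We have $P=[Y,y_{m+1}]^TM[y_0,Y]$, so $v>0$. The columns of the two outer factors span volumes of at most $v\|y_{m+1}\|$ and $v\|y_0\|$. The matrix $M$ multiplies $(m+1)$-dimensional volumes by at most $\sigma_1\cdots\sigma_{m+1}$. Hence

$$
|\det P|\le\sigma_1\cdots\sigma_{m+1}\,v^2\,\|y_0\|\,\|y_{m+1}\| .
$$

Hadamard's inequality and eigenvalue interlacing give

$$
\prod_{i=1}^m\langle y_i,Hy_i\rangle\ge\det(Y^THY)\ge h_1\cdots h_m\,v^2 .
$$

Combining the last three displays proves the claim. ∎

**Example 3.** Suppose that $\sigma_i\le c\,i^{-p}$, as is typical of discretized integral equations, with $c$, $p>0$ and $\kappa$ independent of the mesh. Then

$$
R_m(M)\le\frac{c}{1-\kappa}\Big(\frac{e}{m+1}\Big)^p
$$

on every mesh. Exponential decay of $\sigma_i$ gives exponential decay of $R_m(M)$ in $m$. If $\operatorname{rank}M\le m$, then $R_m(M)=0$, and Algorithm 1 converges r-superlinearly from every starting point.

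### 3.4 Sharpness

The factor $R_m(M)$ uses only the orthogonality relations of AA($m$). Nevertheless, actual runs of the unmodified method match the bounds.

**Theorem 6.** *Consider AA($m$) applied to $g(x)=Mx$ on $\mathbb R^{m+1}$.*

*(a) Let $K$ be admissible with $0$ in its interior, and let $0<\rho<\rho_K$. For all large $m$ there are a normal matrix $M$ with $\mathcal W(M)\subset K$ and an initial window $x^0,\dots,x^m$ such that $\|f^k\|=\rho^k\|f^0\|>0$ for all $k$.*

*(b) Let $s_1\ge\dots\ge s_{m+1}>0$. There are a matrix $M$ with $\sigma_i\le s_i$ and a single starting point $x^0$ such that*

$$
\lim_{k\to\infty}\|f^k\|^{1/k}=\Big(\prod_{i=1}^{m+1}\frac{s_i}{1+2s_i}\Big)^{1/(m+1)} .
$$

The constructions are given in Appendices A and B. Two exact statements follow.

Let $K$ be as in (a). Take the worst factor of AA($m$) over all dimensions, all $M$ with $\mathcal W(M)\subset K$, and all initial windows. (The supremum over windows corresponds to the augmented iteration studied in [7].) By Theorems 3 and 6(a), this factor tends to $\rho_K$ as $m\to\infty$.

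Next let $1>s_1\ge s_2\ge\cdots$ be positive and tend to zero. Take the worst factor over all dimensions, all $M$ with $\sigma_i\le s_i$, and all starting points. The geometric means of $1-s_i$ and of $1+2s_i$ tend to one. By Theorems 5 and 6(b), this factor therefore equals

$$
(1+o(1))\,(s_1\cdots s_{m+1})^{1/(m+1)}\qquad(m\to\infty).
$$

## 4 Conclusions

We have determined the worst-case convergence factor of AA with a long sliding window on two kinds of problem classes, defined by the numerical range and by singular value decay. We have also shown that each outlier costs only a bounded amount of additional depth. A safeguarded method attains these factors on nonlinear, possibly noncontractive problems from every starting point.

Several questions remain open. The constant in Theorem 4 is not optimized and may be large. The lower bound in Theorem 6(a) uses a prescribed initial window, and we do not know whether a single starting point suffices. Our estimates give no convergence guarantee when $1\in\mathcal W(M)$.

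## Appendix A. Proof of Theorem 6(a)

Write $N=m+1$. Both appendices use the following observation.

**(∗)** If the stored residuals form a basis of a subspace that contains $y\neq0$, and $\langle y,f^i\rangle=\|y\|^2$ for all $i\in I_k$, then $\hat f^k=y$.

Indeed, their affine hull is then the hyperplane $\{v:\langle y,v\rangle=\|y\|^2\}$ of that subspace, and its point of least norm is $y$.

**Step 1: A polynomial whose image surrounds $K^\circ$.** Since $0$ is interior to $K$, the set $K^\circ$ is bounded. Choose $a>1$ with $a\psi_K(\rho)<1$. The compact set $a^{-1}\overline{K^\circ}$ lies in $K^\circ$, hence in $\psi_K(t\mathbb D)$ for some $t<1$.

By Study's theorem [6], a conformal map of $\mathbb D$ onto a convex domain sends each disc $t\mathbb D$ onto a convex domain. So $p(\zeta)=a\psi_K(t\zeta)$ maps $\mathbb D$ onto a convex domain containing $\overline{K^\circ}$. For $|\zeta|=1$, an outer normal at $p(\zeta)$ is $\zeta p'(\zeta)$. Therefore $p'\ne0$ on $\overline{\mathbb D}$, $p'(\rho)>0$, $0<p(\rho)<1$, and

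$$
\operatorname{Re}\frac{p(\zeta)-w}{\zeta p'(\zeta)}>0\qquad(|\zeta|=1,\ w\in\overline{K^\circ}). \tag{16}
$$

By compactness, these properties persist when $p$ is replaced by a Taylor polynomial of high degree. We make this replacement and let $N\ge\deg p$.

**Step 2: A quadrature formula.** We use a finite case of Clark's construction [5]. The real polynomial $Q(\zeta)=(1-\rho\zeta)p'(\zeta)$ has degree at most $N$ and no zeros in $\overline{\mathbb D}$. Hence

$$
B(\zeta)=\zeta^NQ(1/\zeta)/Q(\zeta)
$$

is a Blaschke product of degree $N$ with $B(\rho)=0$. On the unit circle $\zeta B'/B>0$. So the equation $B=1$ has $N$ distinct solutions $\zeta_1,\dots,\zeta_N$ there, and this set is closed under conjugation.

Let $u$ be a polynomial of degree less than $N$. The polynomial $Q(1-B)$ has degree $N$ and simple zeros $\zeta_l$. Expand $u/(Q(1-B))$ in partial fractions and evaluate at $\rho$. This gives

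$$
\frac{u(\rho)}{p'(\rho)}=\sum_{l=1}^N\omega_l\,\frac{u(\zeta_l)}{p'(\zeta_l)},\qquad \omega_l=\frac{1-\rho^2}{|1-\rho\zeta_l|^2\,\zeta_lB'(\zeta_l)}>0 . \tag{17}
$$

**Step 3: The matrix.** Put $\xi_l=1/(\zeta_lp'(\zeta_l))$, and define

$$
\lambda_l=\frac{p(\rho)\,\xi_l}{\operatorname{Re}(p(\zeta_l)\xi_l)},\qquad \mu_l=\omega_l\,\frac{\rho p'(\rho)}{p(\rho)}\operatorname{Re}(p(\zeta_l)\xi_l).
$$

Taking $w=0$ in (16) shows that $\mu_l>0$. For every $w\in K^\circ$, (16) gives $\operatorname{Re}(\lambda_lw)<p(\rho)<1$. By the bipolar theorem $\lambda_l\in K$, and clearly $\lambda_l\ne0$. Applying (17) to $u=p/\zeta$ and to $u=\zeta^{j-1}$, we get

$$
\sum_l\mu_l=1,\qquad\sum_l\mu_l\lambda_l\zeta_l^{\,j}=\rho^j\quad(1\le j\le N). \tag{18}
$$

Consider the functions $v$ on the nodes with $v(\bar\zeta_l)=\overline{v(\zeta_l)}$, equipped with the inner product $\sum_l\mu_l\overline{v(\zeta_l)}w(\zeta_l)$. This is a real Euclidean space of dimension $N$, which we identify with $\mathbb R^N$. Let $M$ multiply the value at $\zeta_l$ by $\lambda_l$. Then $M$ is real and normal, and $\mathcal W(M)$ is the convex hull of the $\lambda_l$. Thus $\mathcal W(M)\subset K$.

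**Step 4: The orbit.** Let $y_k(\zeta_l)=(\rho\bar\zeta_l)^k$ for $k\ge-1$. By (18),

$$
\langle y_j,My_i\rangle=\rho^{i+j}\rho^{j-i}=\|y_j\|^2\qquad(1\le j-i\le N).
$$

Any $N$ consecutive vectors $My_i$ are independent, because the nodes are distinct and $\lambda_l\ne0$. Since $I-M$ is invertible, we can choose $x^0,\dots,x^m$ with $f^i=My_{i-1}$. By (∗) and induction, $\hat f^k=y_k$ and $f^{k+1}=My_k$ for all $k\ge m$. Hence $\|f^k\|=\rho^k\|f^0\|>0$. ∎

## Appendix B. Proof of Theorem 6(b)

**Step 1: A periodic chain.** Let $e_0,\dots,e_m$ be the standard basis of $\mathbb R^N$. Put $t_j=s_{j+1}/(1+2s_{j+1})$ for $0\le j\le m$. These numbers are nonincreasing and lie in $(0,\frac12)$. Set $\beta_0=1$, $\beta_j=t_0\cdots t_{j-1}$ and $c=\beta_{m+1}$. Define unit vectors by

$$
v_0=e_0,\qquad v_{j+1}=t_jv_j+\sqrt{1-t_j^2}\;e_{j+1}\quad(j<m).
$$

Let $y_j=\beta_jv_j$ for $0\le j\le m$, and extend the sequence by $y_{j+N}=c\,y_j$. Define $M$ on the basis $y_0,\dots,y_m$ by

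$$
My_i=c\,e_0+\frac{(1-c)\beta_{i+1}}{\sqrt{1-t_i^2}}\,e_{i+1}\quad(i<m),\qquad My_m=c\,e_0 .
$$

For $j\le m$ we have $\langle y_j,e_0\rangle=\beta_j^2=\|y_j\|^2$. The inner product $\langle y_j,e_{i+1}\rangle$ equals $\beta_j^2\sqrt{1-t_i^2}/\beta_{i+1}$ if $j>i$, and vanishes otherwise. Thus, for $0\le i,j\le m$,

$$
\langle y_j,My_i\rangle=\begin{cases}\|y_j\|^2,&j>i,\\ c\,\|y_j\|^2,&j\le i.\end{cases}
$$

The second case says that $\langle y_{j+N},My_i\rangle=\|y_{j+N}\|^2$. So the whole sequence satisfies (6).

**Step 2: The run.** The constraint $\langle y_m,My_i\rangle=\langle y_m,y_i\rangle$ for $i<m$, together with $\langle y_m,(I-M)y_m\rangle=(1-c)\|y_m\|^2\ne0$, shows that any vector fixed by $M$ lies in the span of $y_0,\dots,y_{m-1}$. If its last nonzero coefficient belongs to $y_i$, its image has a nonzero $e_{i+1}$ component, while the vector itself has none. Hence $I-M$ is invertible, and we can choose $x^0$ with $f^0=e_0=y_0$.

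For $k\le m$, the vectors $e_0,My_0,\dots,My_{k-1}$ form a basis of $\operatorname{span}(e_0,\dots,e_k)$, which contains $y_k$. For $k>m$, the vectors $My_{k-N},\dots,My_{k-1}$ form a basis of $\mathbb R^N$. By (∗) and induction, $\hat f^k=y_k$ and $f^{k+1}=My_k$ for all $k$. Therefore $\|f^k\|^{1/k}\to c^{1/N}$, which is the stated factor.

**Step 3: The singular values.** Fix $i\le m$ and write $t=t_i$. Let $v=\sum_{j\ge i}a_jv_j$. The vectors $v_i,e_{i+1},\dots,e_m$ are an orthonormal basis of the span of $v_i,\dots,v_m$, and $e_{j+1}=(v_{j+1}-t_jv_j)/\sqrt{1-t_j^2}$. The change of coordinates is thus bidiagonal, and

$$
\|a\|\le\frac{1+t}{\sqrt{1-t^2}}\,\|v\| .
$$

With $b_j=t_ja_j$, the definition of $M$ gives

$$
Mv=\Big(b_me_0+\sum_{i\le j<m}\frac{(1-c)\,b_j}{\sqrt{1-t_j^2}}\,e_{j+1}\Big)+\Big(\sum_{i\le j<m}b_j\,t_{j+1}\cdots t_m\Big)e_0 .
$$

The two terms have norms at most $\|b\|/\sqrt{1-t^2}$ and $t\|b\|/\sqrt{1-t^2}$. Since $\|b\|\le t\|a\|$,

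$$
\|Mv\|\le t\,\frac{1+t}{1-t}\,\|v\|=\frac{s_{i+1}(1+3s_{i+1})}{(1+2s_{i+1})(1+s_{i+1})}\,\|v\|\le s_{i+1}\|v\| .
$$

This holds on a subspace of codimension $i$, so $\sigma_{i+1}\le s_{i+1}$ by the min–max principle. ∎
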